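\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Optimal clique packings in randomly perturbed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng, Liu, Wang and Yan proved that if $H$ is a $dn$-regular graph on $n$ vertices and $p>2d/(1+2d)$, then with high probability $H\cup G(n,p)$ has a triangle packing that misses only $o(n^2)$ edges.

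We replace regularity by the condition $\Delta(H)\le dn$ and determine the packing number exactly. For every $0<d<1$, it equals the upper bound given by divisibility once $p>\min\{2d/(1+2d),1/2\}$, and this bound on $p$ is best possible. We also determine the corresponding threshold for $K_r$-packings for all $r\ge3$ and $d\le1/2$, both with and without regularity. The two answers agree if and only if $r$ is odd. For large odd $r$ we determine the threshold under the maximum degree condition for all $d$, and for regular graphs with $d>1/2$ we determine it asymptotically in $r$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$K_r$-packing} in a graph $G$ is a family of edge-disjoint copies of $K_r$. Its \emph{leave} is the graph of uncovered edges, and it is a \emph{$K_r$-decomposition} if the leave is empty. A graph with a $K_r$-decomposition must be \emph{$K_r$-divisible}, meaning that $\binom r2$ divides $e(G)$ and $r-1$ divides every degree. More generally, a vertex $v$ lies in at most $\lfloor d_G(v)/(r-1)\rfloor$ cliques of a packing, so the maximum size $\nu_r(G)$ of a $K_r$-packing satisfies the Johnson--Sch\"onheim type bound
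\[
\nu_r(G)\le J_r(G):=\bigg\lfloor\frac1r\sum_{v\in V(G)}\Big\lfloor\frac{d_G(v)}{r-1}\Big\rfloor\bigg\rfloor .
\]
We call a packing \emph{optimal} if it has $J_r(G)$ cliques. In an $n$-vertex graph, an optimal packing leaves at most $((r-2)n+(r-1)^2)/2$ edges.

Nash-Williams conjectured that every large $K_3$-divisible graph with minimum degree at least $3n/4$ has a triangle decomposition, and this was recently proved by Delcourt and Postle~\cite{DP}. For $r\ge4$ even the fractional problem is open. Montgomery~\cite{Mon} showed that minimum degree $(1-1/(100r))n$ suffices, while Delcourt, Henderson, Lesgourgues and Postle~\cite{DHLP} disproved the natural analogue of the conjecture. For random graphs, Keevash~\cite{Kee} showed that $G(n,1/2)$ typically has a triangle packing leaving $(1+o(1))n/4$ edges. Delcourt, Kelly and Postle~\cite{DKP} found $K_r$-packings leaving at most $(r-2)n+O(1)$ edges in much sparser random graphs.

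Cheng, Liu, Wang and Yan~\cite{CLWY} studied the problem in the \emph{randomly perturbed} model of Bohman, Frieze and Martin~\cite{BFM}, in which the edges of $G(n,p)$ are added to a given graph.

\begin{theorem}[Cheng, Liu, Wang and Yan]\label{thm:old}
If $H$ is a $dn$-regular graph on $n$ vertices and $p>2d/(1+2d)$, then with high probability $H\cup G(n,p)$ has a triangle packing whose leave has $o(n^2)$ edges.
\end{theorem}

They showed that this bound on $p$ is sharp for $d\le1/2$. For regular graphs with $d>1/2$, their construction and~\cite{DP} give the threshold $\max\{0,(3-4d)/(4-4d)\}$. Their proof needs regularity to keep certain triangle weights nonnegative. They suggested that the leave can be reduced to $O(n)$, and raised the problem for larger cliques, where their method gives a bound that they did not expect to be optimal.

In this paper we remove the regularity assumption, find the exact size of the leave, and treat all cliques. For $r\ge3$ and $0<d<1$, let $p_r(d)$ be the least $p_0\in[0,1]$ with the following property: for every fixed $p\in(p_0,1)$ and every sequence of graphs $H$ on $n\to\infty$ vertices with $\Delta(H)\le dn$, with high probability $H\cup G(n,p)$ has an optimal $K_r$-packing. Define $p_r^{\reg}(d)$ in the same way for regular graphs $H$ of degree $(d+o(1))n$. All our lower bounds come from examples in which every packing leaves $\Omega(n^2)$ edges. Hence the results below are equally sharp if one only asks for a leave of size $o(n^2)$.

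Our first result settles the triangle case.

\begin{theorem}\label{thm:triangle}
Fix $0<d<1$ and $\min\{2d/(1+2d),1/2\}<p<1$, and let $H$ be an $n$-vertex graph with $\Delta(H)\le dn$. Then with high probability $G=H\cup G(n,p)$ satisfies
\[
\nu_3(G)=\bigg\lfloor\frac13\sum_{v\in V(G)}\Big\lfloor\frac{d_G(v)}2\Big\rfloor\bigg\rfloor,
\]
so a maximum triangle packing leaves at most $n/2+2$ edges. The bound on $p$ is best possible, that is, $p_3(d)=\min\{2d/(1+2d),1/2\}$.
\end{theorem}

Next we determine both thresholds for every clique throughout the range in which Theorem~\ref{thm:old} is sharp. Put
\[
s_r:=\begin{cases}r-1,& r\text{ odd},\\[2pt] \frac12\big(r-2+\sqrt{(r-1)(r-2)}\,\big),& r\text{ even},\end{cases}
\qquad
s_r^{\reg}:=\begin{cases}r-1,& r\text{ odd},\\[2pt] r-2,& r\text{ even}.\end{cases}
\]

\begin{theorem}\label{thm:clique}
For all $r\ge3$ and $0<d\le1/2$,
\[
p_r(d)=\frac{s_rd}{1+s_rd}\qquad\text{and}\qquad p_r^{\reg}(d)=\frac{s_r^{\reg}d}{1+s_r^{\reg}d}.
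\]
\end{theorem}

For example, in regular graphs $K_4$ has the same threshold as $K_3$. Without regularity, the constant $2$ must be replaced by $1+\sqrt{3/2}$.

For $d>1/2$ the behaviour changes. Put $\pi_r:=\frac{r-1}{r+1}$ and $d_r:=\frac12$ for odd $r$, and put $\pi_r:=\sqrt{\frac{r-2}{r+2}}$ and $d_r:=\frac1{1+\pi_r}=\frac12+O(\frac1r)$ for even $r$.

\begin{theorem}\label{thm:dense}
There are absolute constants $r_0$ and $C$ such that the following hold for all $r\ge3$.
\begin{enumerate}
\item[(i)] If $d_r\le d<1$, then $\pi_r\le p_r(d)\le1-\frac2{r+1+\log r}$. If also $r\ge r_0$, then $p_r(d)=\pi_r$.
\item[(ii)] If $1/2\le d<1$, then
\[
\bigg(1-C\sqrt{\frac{\log r}{(1-d)r}}\bigg)\frac1{(1-d)r}\le 1-p_r^{\reg}(d)\le\frac1{(1-d)r}.
\]
\end{enumerate}
\end{theorem}

In particular, for $r=3$ and for all large odd $r$ we have
\[
p_r(d)=\min\Big\{\frac{(r-1)d}{1+(r-1)d},\ \frac{r-1}{r+1}\Big\}\qquad\text{for every }0<d<1.
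\]
The cases in which we do not find the exact threshold are listed in Section~\ref{sec:concluding}.

Let us outline the proofs. The main task is to decompose the weighted graph of edge probabilities fractionally into cliques. As in~\cite{Mon}, we regard a fractional decomposition as a random clique, and as in~\cite{Gar,DP} we work with the dual linear program. Under a maximum degree condition, we build cliques from independent edges of $H$ and from vertices sampled according to their degree deficit. This reduces the problem to an inequality for quadratic polynomials. For arbitrary $H$, we symmetrize a dual solution until it is positive semidefinite, and then use either induction on $r$ or a stability argument. Finally, we spread out the fractional decomposition, remove a smallest possible leave, and apply a decomposition theorem of Keevash~\cite{Kee}. The proofs of our theorems do not use~\cite{DP}.

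Section~\ref{sec:toolkit} contains the tools that we need, and Section~\ref{sec:weight} the new fractional results. We deduce the upper bounds in Section~\ref{sec:main} and prove the lower bounds in Section~\ref{sec:low}.

\section{Toolkit}\label{sec:toolkit}

\subsection{Kernels and clique weightings}
Let $(\Omega,\mu)$ be a finite probability space in which every point has positive mass. Integrals, densities and norms refer to $\mu$ and its powers. A \emph{kernel} is a symmetric function $w:\Omega^2\to\mathbb R$. Its \emph{degree} is $d_w(x):=\int w(x,z)\,dz$, and $w$ is \emph{centred} if $d_w\equiv0$. A graph is represented by its $\{0,1\}$-valued adjacency kernel, with the uniform measure on its vertices.

A kernel is also a self-adjoint operator on $L^2(\mu)$, and $\|w\|_{\op}\le\|w\|_2$. We write $w*w$ for the operator square, while $ww'$ is the pointwise product of two kernels. Put $(f\otimes g)(x,x'):=f(x)g(x')$ and $w[f,g]:=\int w\,(f\otimes g)$. We write $t^{\pm}:=\max\{\pm t,0\}$ and set $\sgn0:=1$.

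For a symmetric function $F:\Omega^r\to\mathbb R$, let $\partial F(x_1,x_2):=\int F\,dx_3\cdots dx_r$, and put
\[
\cC_r:=\{\partial F: F\ge0\}.
\]
Note that tuples may have repeated entries. The \emph{pair density} of a random tuple $(X_1,\dots,X_r)$ is the average of the densities of $(X_i,X_j)$ over all $i\ne j$. Permuting the entries at random makes the tuple exchangeable and preserves its pair density. Thus $\cC_r$ consists of the nonnegative multiples of pair densities. It is a finitely generated, and hence closed, convex cone that contains the positive constants.

For a kernel $y$ and $X\in\Omega^r$, let $\Sigma_y(X):=\sum_{i\ne j}y(X_i,X_j)$. We call $y$ \emph{$r$-nonnegative} if $\Sigma_y\ge0$ on $\Omega^r$. By Farkas' lemma,
\begin{equation}\label{eq:farkas}
w\in\cC_r\quad\Longleftrightarrow\quad\int wy\ge0\ \text{ for every $r$-nonnegative kernel }y.
\end{equation}

The first lemma is the kernel form of the clique-weighting formula in~\cite{CLWY}. We use it only to correct small errors.

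\begin{lemma}\label{lem:formula}
If $\xi$ is a kernel with $|\xi|\le1/(4r^2)$, then $1+\xi=\partial F$ for some $F$ with $1/2\le F\le3/2$.
\end{lemma}

\begin{proof}
Take $F=1+\sum_{i<j}\xi(x_i,x_j)-(r-2)\sum_id_\xi(x_i)+\binom{r-1}2\int\xi$. In $\partial F$ the terms $d_\xi(x_1)$ and $d_\xi(x_2)$ cancel, and $\int\xi$ has coefficient $\binom{r-2}2-(r-2)^2+\binom{r-1}2=0$. Also $|F-1|\le2r^2\|\xi\|_\infty$.
\end{proof}

Given a partition $\Omega=A\cup B$ and integers $i,j\ge0$ with $i+j=r-1$, let $y_j$ be the kernel equal to $j(j+1)$ on $A^2$, to $i(i+1)$ on $B^2$, and to $-ij$ elsewhere. If $X$ has $k$ entries in $B$, then
\begin{equation}\label{eq:cut}
\Sigma_{y_j}(X)=r(r-1)(k-j)(k-j-1)\ge0.
\end{equation}
Indeed, the two quadratics in $k$ have the same leading coefficient and agree at $k=0$ and $k=r$. These kernels give the standard description of $\cC_r$ on two points; see for instance~\cite{FMPCK}.

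\begin{lemma}\label{lem:two}
If $|\Omega|=2$, then the kernel equal to $\pi_r$ on the diagonal and to $1$ off it lies in $\cC_r$.
\end{lemma}

\begin{proof}
The points $(k,k^2)$ with $0\le k\le r$ are the vertices of a convex polygon. So every polynomial of degree at most two that is nonnegative on $\{0,\dots,r\}$ is a nonnegative combination of $k(r-k)$ and the polynomials $(k-j)(k-j-1)$ with $0\le j<r$. Since $\Sigma_y$ determines $y$, and $k(r-k)$ comes from a nonnegative kernel, it suffices to check \eqref{eq:farkas} for the kernels $y_j$. If the two points have masses $a$ and $b$, we need
\[
\pi_r\big(j(j+1)a^2+i(i+1)b^2\big)\ge2ij\,ab.
\]
This follows from the AM--GM inequality, as $\pi_r^2=\max_{i+j=r-1}\frac{ij}{(i+1)(j+1)}$.
\end{proof}

\subsection{Fractional decompositions vs decompositions}
We use the following special case of~\cite[Theorem~1.10]{Kee}. Condition (K1) implies the extendability assumption made there, by greedy embedding.

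\begin{theorem}[Keevash]\label{thm:keevash}
For every $r\ge3$ there is an integer $t$ such that, for every $\omega>0$, there is $c>0$ for which the following holds for all large $n$. Let $G$ be a $K_r$-divisible graph on $n$ vertices such that
\begin{enumerate}
\item[(K1)] every set of at most $t$ vertices has at least $\omega n$ common neighbours;
\item[(K2)] the copies of $K_r$ in $G$ can be given weights in $[\omega n^{2-r},\omega^{-1}n^{2-r}]$ so that the total weight on each edge lies in $[1-c,1+c]$.
\end{enumerate}
Then $G$ has a $K_r$-decomposition.
\end{theorem}

\subsection{Regularity and counting}
We state Szemer\'edi's regularity lemma together with the standard counting lemma.

\begin{lemma}\label{lem:reg}
For every $\rho>0$ there is $m_0$ such that every large graph $H$ has an equipartition $V_1,\dots,V_m$ with $1/\rho\le m\le m_0$ in which all but at most $\rho m^2$ pairs of parts are $\rho$-regular.

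Moreover, let $w$ be a $[0,1]$-valued affine function of the adjacency kernel of $H$, and let $\bar w$ be obtained by averaging $w$ over each set $V_a\times V_b$. Let $\Gamma$ be a graph, and for $i\in V(\Gamma)$ let $x_i$ be independent uniform vertices of prescribed parts. If every edge of $\Gamma$ corresponds to a $\rho$-regular pair, then
\[
\Big|\,\E\prod_{ij\in E(\Gamma)}w(x_i,x_j)-\prod_{ij\in E(\Gamma)}\bar w(x_i,x_j)\Big|\le e(\Gamma)\rho.
\]
\end{lemma}

\section{Clique weightings}\label{sec:weight}

In this section we give four sufficient conditions for a kernel to lie in $\cC_r$.

\subsection{Kernels of bounded degree}

\begin{lemma}\label{lem:degree}
Let $r\ge3$ and $d>0$, and let $h\ge0$ be a kernel with $d_h\le d$. Then $h+s_rd\in\cC_r$. If $d_h\equiv d$, then $h+s_r^{\reg}d\in\cC_r$.
\end{lemma}

\begin{proof}
By scaling, assume that $d=1$. If $d_h\equiv1$ and $r$ is even, then $r/2$ independent pairs with density $h$ form a tuple with pair density $(h+r-2)/(r-1)$. So it remains to prove the first statement.

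Write $s=s_r$ and $\alpha=\int h$, and note that $s\ge r-2$. Since $\cC_r$ is closed, we may assume that $0<\alpha<1$. Then $P:=d_h/\alpha$ and $Q:=(1-d_h)/(1-\alpha)$ are probability densities with $\alpha P+(1-\alpha)Q=1$. Let $y$ be $r$-nonnegative, and put
\[
q(k):=k(k-1)\,y[P,P]+2k(r-k)\,y[P,Q]+(r-k)(r-k-1)\,y[Q,Q]
\]
and $g:=y[P,P]-\alpha^{-1}\int hy$. Choose independently $m$ pairs with density $h/\alpha$, another $k-2m$ points with density $P$, and $r-k$ points with density $Q$. The expectation of $\Sigma_y$ on this tuple is $q(k)-2mg$, so
\begin{equation}\label{eq:q}
q(k)\ge2mg\qquad\text{whenever }0\le2m\le k\le r.
\end{equation}
Let $T\sim\mathrm{Bin}(r,\alpha)$, and for a function $u$ on $\{0,\dots,r\}$ put $\cL(u):=s\,\E u(T)+\alpha u(r)$. As $\E q(T)=r(r-1)\int y$, we have
\[
r(r-1)\int(h+s)y=\cL(q)-\alpha r(r-1)g.
\]
By \eqref{eq:farkas} we must show that this is nonnegative. If $g\le0$, this follows from \eqref{eq:q} with $m=0$. Otherwise scale $y$ so that $g=1$, and put $u(k):=q(k)-k$. By \eqref{eq:q}, we have $u(k)\ge0$ for even $k$ and $u(k)\ge-1$ for odd $k$ in $\{0,\dots,r\}$. Our goal becomes
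\begin{equation}\label{eq:goal}
\cL(u)\ge-\alpha r(s-r+2).
\end{equation}

This is clear if $u\ge0$ on $\{0,\dots,r\}$. If $u$ is negative only at $r$, then $r$ is odd, $s=r-1$ and $\cL(u)\ge-s\alpha^r-\alpha\ge-\alpha r$, as required. In the remaining case, $u(t)=-c$ for some odd $t\le r-1$ and some $0<c\le1$. Put $v(k):=(k-t)^2-1$. The polynomial $u-cv$ has degree at most two, vanishes at $t$, and is nonnegative at $t\pm1$. It is therefore a nonnegative combination of $(k-t)(k-t+1)$ and $(k-t)(k-t-1)$, and so is nonnegative on the integers. Hence $\cL(u)\ge c\cL(v)$, and it suffices to prove \eqref{eq:goal} for $v$.

Expanding gives
\[
\cL(v)+\alpha r(s-r+2)=sr(r-1)\alpha^2-(t-1)\big(2r(s+1)-t-1\big)\alpha+s(t^2-1).
\]
This quadratic in $\alpha$ has nonpositive discriminant provided that
\[
\psi(t):=\frac{t-1}{t+1}\big(2r(s+1)-t-1\big)^2\le4s^2r(r-1).
\]
For $1<t\le r-1$ we have $t(t+1)<2r(s+1)$, so $(\log\psi)'(t)=\frac2{t^2-1}-\frac2{2r(s+1)-t-1}>0$. Thus $\psi(t)\le\psi(r-1)=r(r-2)(2s+1)^2$. Finally, the inequality $(r-2)(2s+1)^2\le4s^2(r-1)$ is equivalent to $2s\ge r-2+\sqrt{(r-1)(r-2)}$, which holds for both parities of $r$.
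\end{proof}

\subsection{Kernels with no degree condition}
Call $\eps\in(0,1)$ \emph{$r$-admissible} if $1+\xi\in\cC_r$ for every space $(\Omega,\mu)$ and every kernel $\xi$ with $|\xi|\le\eps$. Equivalently, every kernel with values in $[\frac{1-\eps}{1+\eps},1]$ lies in $\cC_r$.

We begin with a symmetrization in the style of Motzkin and Straus. Symmetrization and Gram matrices were also used, for a different fractional packing problem, by He and Ma~\cite{HM}.

\begin{lemma}\label{lem:sym}
If $\eps\in(0,1)$ is not $r$-admissible, then on some space there is a centred positive semidefinite kernel $M$ with $\|M\|_1=1$ such that $y:=M+\eps|M|$ satisfies $\Sigma_y(X)>0$ for every $r$-tuple $X$.
\end{lemma}

\begin{proof}
By \eqref{eq:farkas}, there is an $r$-nonnegative kernel $y'$ such that $M':=y'-\eps|y'|$ has negative integral. Replace $\mu$ by a probability measure minimizing $\int M'\,d\mu^2$, replace $\Omega$ by its support, and call the minimum $-c<0$. The first and second order conditions give $d_{M'}\equiv-c$, and $M'[f,f]\ge0$ whenever $\int f=0$. So $M:=M'+c$ is centred and positive semidefinite. Since $t\mapsto t+\eps|t|$ is strictly increasing,
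\[
M+\eps|M|>M'+\eps|M'|=(1-\eps^2)y'
\]
pointwise. Hence $\Sigma_y>0$. In particular $M\ne0$, and we may rescale it.
\end{proof}

\begin{lemma}\label{lem:induct}
Let $r\ge3$. If $\delta$ is $(r-1)$-admissible, then $\eps:=\delta/(1+\delta+\delta^2)$ is $r$-admissible. Consequently $1/3$ is $3$-admissible, and $1/(r+\log r)$ is $r$-admissible for all $r\ge3$.
\end{lemma}

\begin{proof}
Suppose that $\eps$ is not $r$-admissible. Take $M$ and $y$ from Lemma~\ref{lem:sym}, and put $w:=1-\delta\sgn M>0$.

We first show that $w\cdot(w*w)\in\cC_r$. Let $\tau(x,u,v):=w(x,u)w(x,v)w(u,v)$, and choose $X_1$ with density proportional to $\int\tau(\cdot,u,v)\,du\,dv$. Given $X_1=x$, apply the hypothesis to $w$ and the probability measure proportional to $w(x,\cdot)\mu$. This gives an exchangeable tuple $(X_2,\dots,X_r)$ whose pairs have density proportional to $\tau(x,\cdot,\cdot)$ with respect to $\mu^2$. Each triple $(X_1,X_i,X_j)$ now has density proportional to the symmetric function $\tau$. So every pair of entries has density proportional to $w\cdot(w*w)$.

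Since $\Sigma_y>0$, it follows that
\begin{equation}\label{eq:link}
0<\int w\,(w*w)\,y=\int(wy)[w(x,\cdot),w(x,\cdot)]\,dx.
\end{equation}
By the choice of $\eps$ we have $wy=(1-\delta\eps)(M-\delta^2|M|)$. Fix $x$ and write $f:=w(x,\cdot)=1+\delta\sigma$, where $\sigma$ takes values $\pm1$. Then $\sigma f=\sigma+\delta$. As $M$ is centred,
\[
M[f,f]=\delta^2M[\sigma,\sigma]=\delta^2M[\sigma f,\sigma f]\le\delta^2|M|[f,f].
\]
Thus $(wy)[f,f]\le0$ for every $x$, contradicting \eqref{eq:link}.

Every $\delta<1$ is $2$-admissible. Letting $\delta\to1$ and using that $\cC_3$ is closed, we see that $1/3$ is $3$-admissible. Hence $1/a_r$ is $r$-admissible, where $a_3=3$ and $a_r=a_{r-1}+1+1/a_{r-1}$. As $a_k\ge k$, we have $a_r\le r+\sum_{k=3}^{r-1}1/k\le r+\log r$.
\end{proof}

\subsection{A spectral condition}
If $\xi$ is centred and $1+\xi/(r-1)$ is a pair density, then all eigenvalues of $\xi$ are at least $-1$, because $\E(\sum_if(X_i))^2\ge0$ for every $f$. This is the argument behind Hoffman's bound. For bounded $\xi$ and large $r$, the condition is almost sufficient.

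\begin{lemma}\label{lem:spectral}
There is an absolute constant $C_0\ge1$ such that the following holds. Let $K\ge1$ and $\eta:=C_0\sqrt{K(\log r)/r}\le1/2$. Let $\xi$ be a centred kernel with $|\xi|\le K$ and $\int\xi(x,z)^2\,dz\le K$ for all $x$. If all eigenvalues of $\xi$ are at least $-1+\eta$, then $1+\xi/r\in\cC_r$.
\end{lemma}

\begin{proof}
We choose most points independently and let the others respond to them. Put $\ell:=\lfloor\eta r\rfloor$, $k:=r-\ell$ and $\tau:=1-1/\ell$. For large $C_0$ we have $\ell\ge6K$ and $\ell^2\ge400Kr\log r$.

The eigenvalues of $\xi':=(r/k)\xi$ are at least $-1$. Applying the map $t\mapsto t/(1+\sqrt{1+\tau t})$ to them gives a centred kernel $a$ with
\begin{equation}\label{eq:a}
2a+\tau\,(a*a)=\xi'.
\end{equation}
This map does not increase absolute values, so $\int a(x,z)^2\,dz\le\int\xi'(x,z)^2\,dz\le4K$ for all $x$. By Cauchy--Schwarz $|a*a|\le4K$, and then $|a|\le3K$ by \eqref{eq:a}.

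Choose $X_1,\dots,X_k$ independently from $\mu$, and put $\phi(z):=1+\ell^{-1}\sum_ia(X_i,z)$. Then $\int\phi=1$ and $|\phi|\le r$. Given these points, choose $Z_1,\dots,Z_\ell$ independently with density $\psi:=\phi^+/\int\phi^+$. For each $z$, Bernstein's inequality gives
\[
\mathbb P\big(\phi(z)<0\mid X_1\big)\le\mathbb P\Big(\sum_{i\ge2}a(X_i,z)<-\frac\ell2\Big)\le\exp\Big(-\frac{\ell^2}{40Kr}\Big)\le r^{-10}.
\]
Since $|\psi-\phi|\le\phi^-+r\int\phi^-$, we get $\E\big(|\psi(z)-\phi(z)|\mid X_1\big)\le2r^{-8}$. Also $\psi\le r$. So up to errors of at most $4r^{-7}$, the densities of $(X_i,X_j)$, $(X_i,Z_j)$ and $(Z_i,Z_j)$ are $1$, $1+a/\ell$ and $1+k(a*a)/\ell^2$, respectively. By \eqref{eq:a}, the pair density of the whole tuple is $1+\xi/(r-1)+\zeta$ for a kernel $\zeta$ with $|\zeta|\le4r^{-7}$. Finally,
\[
1+\frac\xi r=\frac{r-1}r\Big(1+\frac\xi{r-1}+\zeta\Big)+\frac1r\big(1-(r-1)\zeta\big),
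\]
and the last term lies in $\cC_r$ by Lemma~\ref{lem:formula}.
\end{proof}

\subsection{The exact bound for large cliques}

\begin{lemma}\label{lem:large}
For all sufficiently large $r$, every kernel with values in $[\pi_r,1]$ lies in $\cC_r$.
\end{lemma}

\begin{proof}
Put $\eps:=(1-\pi_r)/(1+\pi_r)=(1+o(1))/r$, and suppose that $\eps$ fails to be $r$-admissible for infinitely many $r$. Asymptotic notation in this proof refers to $r\to\infty$ along these values. Take $M$ and $y$ from Lemma~\ref{lem:sym}. We first show that $M$ is close to the kernel of a cut.

\begin{claim}\label{cl:cut}
There is $\sigma:\Omega\to\{\pm1\}$ with $\|M-\sigma\otimes\sigma\|_1=o(1)$ and $\sigma(x)(M\sigma)(x)\ge0$ for all $x$.
\end{claim}

\begin{poc}
Let $\xi$ be a kernel with $|\xi|\le3$ and $\|\xi\|_{\op}\le1$. The centred kernel $\xi_0:=\xi-d_\xi\otimes1-1\otimes d_\xi+\int\xi$ satisfies $|\xi_0|\le12$, $\|\xi_0\|_{\op}\le1$ and $\int\xi_0M=\int\xi M$. By Lemma~\ref{lem:spectral}, $1-(1-\eta)\xi_0/r\in\cC_r$ for some $\eta=o(1)$ independent of $\xi$. Integrating against $y$ gives $0\le\eps-\frac{1-\eta}r\int\xi M+12\eps/r$, and so
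\begin{equation}\label{eq:test}
\int\xi M\le1+o(1).
\end{equation}

Let $S:=\sgn M$. For fixed $1<\theta\le3$, the kernel $\theta S$ violates \eqref{eq:test}. Hence $\|S\|_{\op}\ge1-o(1)$. The squares of the eigenvalues of $S$ sum to $1$, so $S$ is within $o(1)$ in $L^2$ of $\pm\phi\otimes\phi$ for some function $\phi$. Thus $S$ agrees with $\pm\sigma_0\otimes\sigma_0$ outside a set of measure $o(1)$, where $\sigma_0:=\sgn\phi$.

Next let $\chi$ be $\sgn(|M|-1)$ minus its mean, and fix $0<t\le1$. The kernel $S(1+t\chi)/\sqrt{1+t^2}$ is bounded by $3$ and has $L^2$ norm at most $1$. So \eqref{eq:test} gives
\[
1+t\,\big\||M|-1\big\|_1\le\sqrt{1+t^2}+o(1).
\]
As $t$ is arbitrary, $\|M-S\|_1=\||M|-1\|_1=o(1)$. Since $M[\sigma_0,\sigma_0]\ge0$, the sign above is positive, and $\|M-\sigma_0\otimes\sigma_0\|_1=o(1)$.

Now choose $\sigma:\Omega\to\{\pm1\}$ maximizing $M[\sigma,\sigma]$. Then $(\int\sigma\sigma_0)^2\ge1-o(1)$, which gives the first assertion. Changing the sign of $\sigma(x)$ adds $4\mu(x)^2M(x,x)-4\mu(x)\sigma(x)(M\sigma)(x)$ to $M[\sigma,\sigma]$. Since $M(x,x)\ge0$, maximality gives the second.
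\end{poc}

Let $A$ and $B$ be the level sets of $\sigma$. As $\int M=0$, both have measure $1/2+o(1)$. Put
\[
\Theta:=\sigma\otimes\sigma,\qquad N:=\Theta M,\qquad g:=d_N,\qquad W:=\int N^-.
\]
Then $N$ is positive semidefinite, $N\sigma=0$, $\|N-1\|_1=o(1)$ and $g\ge0$. Moreover,
\begin{equation}\label{eq:y}
y=(\Theta+\eps)N+2\eps N^-.
\end{equation}
Let $\Pi$ be the orthogonal projection onto the functions with mean zero on both $A$ and $B$. For a kernel $u$, let $u^\circ$ be the kernel of the operator $\Pi u\Pi$. Note that $\|u^\circ\|_\infty\le4\|u\|_\infty$ and $\|u^\circ\|_2\le\|u\|_2$.

\begin{claim}\label{cl:small}
We have $W>0$ and $\|N^\circ\|_1=O(W)$. Moreover, $\int_E|N^\circ|=o(W)$ for every symmetric set $E\subseteq\Omega^2$ of measure $o(1)$.
\end{claim}

\begin{poc}
Apply Lemma~\ref{lem:two} to the space $\{A,B\}$, and replace each entry of the resulting random tuple by an independent random point of that part. This gives an $r$-tuple $X$ with pair density proportional to $1-\eps\Theta$. We have $(1-\eps\Theta)(\Theta+\eps)=(1-\eps^2)\Theta$ and $\int\Theta N=0$, so \eqref{eq:y} yields
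\begin{equation}\label{eq:slack}
0<\E\Sigma_y(X)=2\eps r(r-1)\frac{\int(1-\eps\Theta)N^-}{\int(1-\eps\Theta)}\le3rW.
\end{equation}
In particular $W>0$. The pair density of $X$ is uniformly $1+o(1)$. So by Chebyshev's inequality, with probability $1-o(1)$ each part contains at least $m:=\lfloor r/3\rfloor$ entries of $X$.

Let $\xi=\xi^\circ$ be a kernel with $\|\xi\|_\infty=O(1)$ and $\|\xi\|_2\le1/20$. Give $A\times B$ the product of the two conditional measures. On this space, the kernel
\[
\hat\xi\big((a,b),(a',b')\big):=\xi(a,a')+\xi(a,b')+\xi(b,a')+\xi(b,b')
\]
is centred and bounded, and $\|\hat\xi\|_2\le1/2$. By Lemma~\ref{lem:spectral}, there is an exchangeable tuple $((a_i,b_i))_{i\le m}$ with pair density $1-\hat\xi/m$. Take it independent of $X$. Whenever possible, substitute its points for $m$ entries of $X$ in $A$ and $m$ entries in $B$.

Each $(a_i,b_i)$ has the product distribution. So the substitution changes only the distribution of pairs of new points with different indices, whose density is multiplied by $1-\xi/m$. Let $\beta(x)$ be the measure of the part containing $x$. Then $\E\Sigma_y$ decreases by $(1-o(1))(m-1)\int\xi y/(\beta\otimes\beta)$. It remains positive, so \eqref{eq:slack} gives
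\begin{equation}\label{eq:xi}
\int\frac{\xi y}{\beta\otimes\beta}\le10W.
\end{equation}

Now let $u$ be any kernel with $\|u\|_\infty=O(1)$ and $\|u\|_2\le1/20$, and take $\xi=u^\circ\cdot(\beta\otimes\beta)/(\Theta+\eps)$. The multiplier is constant on each of the four blocks and at most $1$ in absolute value, so \eqref{eq:xi} applies. By \eqref{eq:y}, its left side equals $\int uN^\circ+O(\eps W)$. Hence $\int uN^\circ\le11W$. To finish, take first $u=\frac1{20}\sgn N^\circ$, and then $u=K\mathbf 1_E\sgn N^\circ$ for an arbitrarily large constant $K$.
\end{poc}

Put $\Lambda:=\int N$, so that $1-o(1)\le\Lambda\le1$, and let $g_0:=\Pi g$. The kernel $R:=N-g\otimes g/\Lambda$ is positive semidefinite by Cauchy--Schwarz. It annihilates both $1$ and $\sigma$, so $R=R^\circ$, that is,
\begin{equation}\label{eq:R}
N-\frac{g\otimes g}\Lambda=N^\circ-\frac{g_0\otimes g_0}\Lambda.
\end{equation}
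For $U\subseteq\Omega$, the inequality $R[f,f]\ge0$ with $f=\mathbf 1_U\sgn g_0$ now gives $(\int_U|g_0|)^2\le\int_{U^2}|N^\circ|$.

We have $\|g_0\|_1\le2\|g-1\|_1=o(1)$. Therefore $Z:=\{|g_0|>g\}$ has measure $o(1)$, as does $E:=\{N<0\}$. By Claim~\ref{cl:small}, $\|g_0\|_1=O(\sqrt W)$ and $\int_Z|g_0|=o(\sqrt W)$. The kernel $g\otimes g-g_0\otimes g_0$ is nonnegative on $(\Omega\setminus Z)^2$, and it is at least $-|g_0|\otimes|g_0|$ everywhere because $g\ge0$. So \eqref{eq:R} and Claim~\ref{cl:small} yield
\[
W=-\int_EN\le\int_E|N^\circ|+\frac2\Lambda\|g_0\|_1\int_Z|g_0|=o(W),
\]
which contradicts $W>0$.
\end{proof}

\section{Finding optimal clique packings}\label{sec:main}

We now pass from kernels to packings. From here on $r$ is fixed and $n\to\infty$.

\begin{proposition}\label{prop:transfer}
Fix $r\ge3$, $d<1$ and $0<p_0<p<1$. Let $H$ be an $n$-vertex graph with adjacency kernel $h$ and at most $dn^2/2$ edges. If $p_0+(1-p_0)h\in\cC_r$, then with high probability $G=H\cup G(n,p)$ has an optimal $K_r$-packing.
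\end{proposition}

\begin{proof}[Proof of the upper bounds on the thresholds in Theorems~\ref{thm:triangle}--\ref{thm:dense}]
The condition $p_0+(1-p_0)h\in\cC_r$ is preserved when $p_0$ increases, since $\cC_r$ contains the positive constants. In particular, the $o(1)$ term in the degree of a regular graph is harmless.

If $\Delta(H)\le dn$, then Lemma~\ref{lem:degree} gives the condition with $p_0=s_rd/(1+s_rd)$, and for regular $H$ it gives the same with $s_r^{\reg}$. For every $H$, Lemma~\ref{lem:induct} gives it with $p_0=1-2/(r+1+\log r)$, and with $p_0=1/2$ when $r=3$. Lemma~\ref{lem:large} gives it with $p_0=\pi_r$ for large $r$.

For Theorem~\ref{thm:dense}(ii), let $d_h\equiv d$ and $K:=1/(1-d)$, and let $\eta$ be as in Lemma~\ref{lem:spectral}. Taking $C=2C_0$, we may assume that $\eta<1/2$. The kernel $g:=K(1-h)$ satisfies $0\le g\le K$ and $d_g\equiv1$. So its eigenvalues are at most $1$, and $\int g(x,z)^2\,dz\le K$ for all $x$. Thus Lemma~\ref{lem:spectral} applies to $\xi:=(1-\eta)(1-g)$. The kernel $1+\xi/r$ is a positive multiple of $p_0+(1-p_0)h$, where
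\[
1-p_0=\frac{K(1-\eta)}{r+1-\eta}\ge\frac{1-2\eta}{(1-d)r}.\qedhere
\]
\end{proof}

We prove Proposition~\ref{prop:transfer} in three steps. Write $w:=p+(1-p)h$, so that each pair $uv$ is an edge of $G$ independently with probability $w(u,v)$.

\subsection{Step I: Spreading out the weights}

\begin{lemma}\label{lem:spread}
There is $\omega=\omega(r,p_0,p)>0$ such that, for large $n$, we have $w=\partial F$ for some symmetric $F$ with $\omega\le F\le1/\omega$.
\end{lemma}

\begin{proof}
Write $w=w_0+\gamma$, where $\gamma:=\frac{p-p_0}{1-p_0}$ and $w_0:=\frac{1-p}{1-p_0}(p_0+(1-p_0)h)$. Then $w_0=\partial F_0$ for some $F_0\ge0$, and $w_0$ is bounded away from zero. Choose $\delta>0$ small, and then $\rho>0$ much smaller. The implicit constants below depend only on $r,p_0,p$.

Apply Lemma~\ref{lem:reg} to $H$. Let $\bar F$ and $\bar w$ be the averages of $F_0$ and $w_0$ over products of parts, which we call \emph{boxes}. Then $\partial\bar F=\bar w$, and $\bar F\le(2m_0)^r$ because $\int\bar F\le1$. Call a box \emph{good} if its $r$ parts are distinct and pairwise $\rho$-regular. As $\partial\bar F\le1$, the integral of $\bar F$ over the other boxes is $O(\rho)$. Define
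\[
F_1:=\bar F\prod_{i<j}\frac{w_0(x_i,x_j)}{\bar w(x_i,x_j)}
\]
on the good boxes, and $F_1:=0$ elsewhere. Within a good box, omit the factor indexed by $\{1,2\}$ from this product, and let $\theta(x_1,x_2)$ be the average of the remaining product over $x_3,\dots,x_r$. By Lemma~\ref{lem:reg}, both $\theta$ and $\theta^2$ have mean $1+O(\rho)$, so $|\theta-1|$ has mean $O(\sqrt\rho)$. On the other hand, integrating $\bar F\cdot w_0(x_1,x_2)/\bar w(x_1,x_2)$ over $x_3,\dots,x_r$ gives exactly $w_0$. Summing over boxes, we obtain $\|\partial F_1-w_0\|_1=O(\sqrt\rho)$.

Next we remove the excess weight. Put $\kappa:=w_0/\max\{w_0,\partial F_1\}$ and $F_2:=F_1\prod_{i<j}\kappa(x_i,x_j)$. Then $\partial F_2\le w_0$ and $\int(F_1-F_2)\le\binom r2\int(\partial F_1-w_0)^+$. So $R:=w_0-\partial F_2$ satisfies $0\le R\le1$ and $\int R=O(\sqrt\rho)\le\delta^3$.

To cover $R$, let $Z:=\{d_R>\delta\}$, a set of measure at most $\delta^2$. Write $R=R_1+R_2$, where $R_1$ is the restriction of $R$ to the pairs with exactly one point in $Z$. Then $d_{R_2}\le\delta$ everywhere, and $d_{R_1}\ge\delta/2$ on $Z$. Put
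\[
F_3:=\sum_{i<j}R_2(x_i,x_j)+\sum_{i:\,x_i\in Z}d_{R_1}(x_i)^{2-r}\prod_{j\ne i}R_1(x_i,x_j).
\]
The first sum contributes $R_2+O(\delta)$ to $\partial F_3$. In the second, the terms $i=1,2$ together contribute $R_1$, and each other term contributes $\int_ZR_1(z,x_1)R_1(z,x_2)/d_{R_1}(z)\,dz\le2\delta$. Hence $w-\partial(F_2+F_3)=\gamma+O(\delta)$ uniformly. By Lemma~\ref{lem:formula}, this kernel equals $\partial F_4$ with $\gamma/2\le F_4\le3\gamma/2$. As $F_2$ and $F_3$ are nonnegative and bounded independently of $n$, we may take $F:=F_2+F_3+F_4$.
\end{proof}

\subsection{Step II: Decomposing the perturbed graph}

\begin{lemma}\label{lem:decomp}
With high probability, every $K_r$-divisible graph $G-L$ with $L\subseteq G$ and $\Delta(L)\le2r$ has a $K_r$-decomposition.
\end{lemma}

\begin{proof}
With $F$ as in Lemma~\ref{lem:spread}, give each $r$-set $Q$ of vertices the weight
\[
\frac{(r-2)!\,n^{2-r}F(Q)}{\prod_{\{u,v\}\subseteq Q}w(u,v)},
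\]
which lies between two positive constant multiples of $n^{2-r}$. For $u\ne v$, let $Y_{uv}$ be the total weight of the $r$-cliques of $G+uv$ that contain $u$ and $v$. Since $\partial F=w$, and tuples with repeated entries contribute $O(1/n)$, we have $\E Y_{uv}=1+O(1/n)$.

Order the vertices starting with $u$ and $v$, and expose for each later vertex its edges to earlier ones. These $n-2$ steps are independent, and each affects $Y_{uv}$ by $O(1/n)$. By the bounded differences inequality, with high probability $|Y_{uv}-1|\le n^{-1/3}$ for all $u\ne v$. By Chernoff's inequality, with high probability any $t$ vertices have at least $p^tn/2$ common neighbours, where $t$ is given by Theorem~\ref{thm:keevash}.

Deleting $L$ destroys $O(n^{r-3})$ of the cliques through each remaining edge, and removes $O(1)$ vertices from each of these common neighbourhoods. So Theorem~\ref{thm:keevash} applies to $G-L$.
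\end{proof}

\subsection{Step III: Choosing the leave}

\begin{lemma}\label{lem:leave}
With high probability there is $L\subseteq G$ with $\Delta(L)\le2r$ such that $G-L$ is $K_r$-divisible and has exactly $\binom r2J_r(G)$ edges.
\end{lemma}

\begin{proof}
Let $f_0(v)\in\{0,\dots,r-2\}$ be the residue of $d_G(v)$ modulo $r-1$, and put $U:=\{v:f_0(v)>0\}$. We first show that with high probability every vertex has $\Omega(n)$ neighbours in $U$. The complement of $H$ has $\Omega(n^2)$ edges, so it contains a matching $a_1b_1,\dots,a_mb_m$ with $m=\Omega(n)$. Expose all other pairs. With high probability every vertex is now adjacent to at least $pm/2$ of the $a_i$. Conditionally, the events $a_i\in U$ are independent. Each has probability at least $\min\{p,1-p\}$, since $r-1$ cannot divide two consecutive integers. The assertion follows from Chernoff's inequality. Also, with high probability any two disjoint sets of linear size are joined by $\Omega(n^2)$ edges of $G$. Assume that both properties hold.

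Let $t:=\sum_v\lfloor d_G(v)/(r-1)\rfloor-rJ_r(G)$, so that $0\le t<r$. Obtain $f$ from $f_0$ by adding $r-1$ at $t$ vertices of $U$. Then $f\le2r$ and $\sum_v(d_G(v)-f(v))=r(r-1)J_r(G)$. In particular $\sum_vf(v)$ is even, and it suffices to find $L\subseteq G[U]$ with $d_L=f$.

Choose $L\subseteq G[U]$ with $d_L\le f$ and as many edges as possible. If $d_L\ne f$, then by parity there are vertices $u$ and $v$ at which $d_L<f$, where either $u\ne v$, or $u=v$ and $d_L(u)\le f(u)-2$. By maximality, every $x\in U$ adjacent to $u$ or $v$ in $G-L$ has $d_L(x)=f(x)\ge1$. Since $\Delta(L)\le2r$, we can greedily choose $\Omega(n)$ edges $x_ix_i'$ and $\Omega(n)$ edges $z_jz_j'$ of $L$, pairwise disjoint and avoiding $u$ and $v$, such that $ux_i$ and $vz_j$ are edges of $G-L$. As $L$ has only $O(n)$ edges, some $x_i'z_j'$ is an edge of $G-L$. Replacing $x_ix_i'$ and $z_jz_j'$ by $ux_i$, $x_i'z_j'$ and $z_jv$ enlarges $L$ and keeps $d_L\le f$, a contradiction.
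\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Take $L$ from Lemma~\ref{lem:leave}. By Lemma~\ref{lem:decomp}, the graph $G-L$ has a $K_r$-decomposition, and it consists of $J_r(G)$ cliques.
\end{proof}

\begin{remark}
The bounds $1/2$, $\pi_r$ and $1-2/(r+1+\log r)$ were obtained without any condition on the degrees of $H$. The assumption $e(H)\le dn^2/2$ was used only in Lemma~\ref{lem:leave}. Some such assumption is needed, since $K_n$ has no optimal triangle packing when $n\equiv5\pmod6$. For a completely arbitrary $H$, taking the residues $f_0(v)$ in $\{1,\dots,r-1\}$ makes $U=V(G)$, and the same argument gives a leave of maximum degree at most $2r$.
\end{remark}

\section{Extremal constructions for the lower bounds}\label{sec:low}

The constructions below extend those given for triangles in~\cite{CLWY}. Partition the vertex set into parts $A$ and $B$ of sizes $(a+o(1))n$ and $(b+o(1))n$, where $b\le a$. When $a=b$, we take $n$ divisible by $4$ and $|A|=|B|$. Put $j:=\lfloor(r-1)/2\rfloor$ and $i:=r-1-j$.

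By \eqref{eq:cut}, the sum of $y_j$ over the edges of any $K_r$-packing is nonnegative. With high probability, its sum over the edges of $G=H\cup G(n,p)$ is $\frac{n^2}2\int(p+(1-p)h)y_j+o(n^2)$. So every packing leaves $\Omega(n^2)$ edges whenever
\begin{equation}\label{eq:obstruct}
\lim_{n\to\infty}\int\big(p+(1-p)h\big)y_j<0.
\end{equation}

\subsection{The regime $d\le1/2$}
Let $H$ be a bipartite graph between $A$ and $B$ in which every vertex of $B$ has degree $\lfloor dn\rfloor$ and the degrees in $A$ are as equal as possible. Then $\Delta(H)\le dn$, and $H$ is regular when $a=b$. Up to $o(1)$ terms,
\[
\int hy_j=-2ijbd\qquad\text{and}\qquad\int y_j=D(b):=r(r-1)b^2-2jrb+j(j+1).
\]
Thus \eqref{eq:obstruct} holds when $p/(1-p)<d\cdot2ijb/D(b)$.

Take first $b=1/2$. For odd $r$ we have $ij=j^2$ and $D(b)=j/2$. For even $r$ we have $ij=r(r-2)/4$ and $D(b)=r/4$. In both cases $2ijb/D(b)=s_r^{\reg}$.

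For even $r$, take next $b=\frac12\sqrt{(r-2)/(r-1)}$. Then $D(b)/b=r\sqrt{(r-1)(r-2)}-r(r-2)$, and so $2ijb/D(b)=s_r$. This completes the proof of Theorem~\ref{thm:clique}, and of Theorem~\ref{thm:triangle} for $d\le1/2$.

\subsection{The regime $d\ge1/2$}
Let $H$ be the complete bipartite graph with $|A|=\lfloor d_rn\rfloor$, so that $\Delta(H)\le d_rn$. By the choice of $d_r$ we have $j(j+1)a^2=i(i+1)b^2$. Hence the limit in \eqref{eq:obstruct} is
\[
p\big(j(j+1)a^2+i(i+1)b^2\big)-2ij\,ab=2ij\,ab\,\Big(\frac p{\pi_r}-1\Big).
\]
So $p_r(d)\ge\pi_r$ for $d\ge d_r$. This completes the proofs of Theorems~\ref{thm:triangle} and~\ref{thm:dense}(i).

Finally, let $H$ be the complete bipartite graph with $a=b$, together with a $\lfloor(d-1/2)n\rfloor$-regular graph inside each part. Such joins are the standard obstructions in the minimum degree problem; see~\cite{DHLP}. With high probability $e(G)=(1-(1-p)(1-d)+o(1))n^2/2$, and $n^2/4$ of these edges join $A$ to $B$. Each $K_r$ has at most $r^2/4$ edges between the parts, so a packing covers at most $\frac r{2(r-1)}e(G)$ such edges. If $(1-p)(1-d)>1/r$, then $\Omega(n^2)$ of them are left uncovered. This completes the proof of Theorem~\ref{thm:dense}(ii).

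\section{Concluding remarks}\label{sec:concluding}

For triangles the picture is complete. Theorem~\ref{thm:triangle} gives $p_3(d)$ for all $d$, and Theorem~\ref{thm:clique} gives $p_3^{\reg}(d)$ for $d\le1/2$. For $d>1/2$, combining Lemma~\ref{lem:leave} with the theorem of Delcourt and Postle~\cite{DP} and the construction in~\cite{CLWY} gives $p_3^{\reg}(d)=\max\{0,(3-4d)/(4-4d)\}$.

For $r\ge4$ and $d>1/2$, three cases remain open. First, for $d\ge d_r$ we have not determined $p_r(d)$ for the finitely many values $4\le r<r_0$. We expect that there are no exceptions.

\begin{conjecture}
For every $r\ge3$, every kernel with values in $[\pi_r,1]$ lies in $\cC_r$.
\end{conjecture}

For even $r$, the number $\delta=(1-\pi_r)/(1+\pi_r)$ satisfies $\delta+1/\delta=r$. So by Lemma~\ref{lem:induct}, the conjecture for an even $r$ implies the conjecture for $r+1$. The first open case is $r=4$, where $\pi_4=1/\sqrt3$.

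Second, for even $r$ our theorems leave out the interval $1/2<d<d_r$, which has length $O(1/r)$.

Third, for regular graphs with $d>1/2$ we have only the asymptotic result of Theorem~\ref{thm:dense}(ii). An exact answer for all $d$ would locate the point at which $p_r^{\reg}(d)$ vanishes. This is closely tied to the fractional $K_r$-decomposition threshold, which remains unknown for every $r\ge4$.

\end{document}
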